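\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\title[Endpoint restriction bounds for orthonormal systems]{Endpoint Spectral-Cluster Restriction Bounds for Orthonormal Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Sigma$ be a smooth submanifold of a closed Riemannian manifold. We determine the optimal growth, including the power of the logarithm, of the $L^{p/2}(\Sigma)$ norm of the density of an orthonormal system in a unit-width spectral cluster with coefficients in $l^\alpha$. The result covers all dimensions and codimensions and all $2\le p\le\infty$, $1\le\alpha\le\infty$, apart from one point which is the codimension-two problem for a single eigenfunction, recently settled by Wang and Zhang. In particular, the logarithmic losses in the estimates of Jian, Wang and Xi can all be removed, except at that point and for hypersurfaces with $\alpha=2$, $p\le4$. In the latter case the factor $(\log\lambda)^{1/2}$ is necessary for every hypersurface in every manifold. Using Besicovitch sets, we show that this factor cannot be improved in general even if all coefficients equal one.
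\end{abstract}
\maketitle

\section{Introduction}

An eigenfunction of the Laplace--Beltrami operator describes one quantum particle at a fixed energy. A system of noninteracting fermions is described by an orthonormal family $\{f_j\}$ with occupation numbers $t_j$, and its spatial distribution is the density $\sum_jt_j|f_j|^2$. Since the work of Lieb and Thirring \cite{LT}, it has been understood that orthogonality forces such densities to spread out. Frank and Sabin \cite{FS2} quantified this for spectral clusters on compact manifolds; see \cite{CNS1,CNS2} for rough metrics and for nonpositive curvature. Here we ask exactly how large the density can be on a submanifold.

We begin with one eigenfunction. Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $d\ge2$. Let $\Sigma\subset M$ be a smooth compact embedded submanifold of dimension $1\le k\le d-1$, possibly with boundary. Put $p_c=\frac{2d}{d-1}$ and
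\[
\delta(k,d,p)=\begin{cases}
\dfrac{d-1}4-\dfrac{d-2}{2p},& k=d-1,\ 2\le p\le p_c,\\[6pt]
\dfrac{d-1}2-\dfrac kp,&\text{otherwise}.
\end{cases}
\]
Burq--G\'erard--Tzvetkov \cite{BGT} and Hu \cite{Hu} proved that an $L^2$-normalized eigenfunction of frequency $\lambda\ge2$ satisfies $\|e_\lambda\|_{L^p(\Sigma)}\lesssim\lambda^{\delta(k,d,p)}$, with an extra factor $(\log\lambda)^{1/2}$ if $(k,p)=(d-2,2)$. Wang and Zhang \cite{WZ} recently showed that this factor improves to $o((\log\lambda)^{1/2})$ for each fixed closed $\Sigma$, and that no better rate holds for all smooth $\Sigma$.

Let $P=\sqrt{-\Delta_g}$, $\Pi_\lambda=\one_{[\lambda,\lambda+1)}(P)$ and $E_\lambda=\operatorname{Ran}\Pi_\lambda$. Denote by $\cC_\lambda(p,\alpha)$ the least constant such that
\begin{equation}\label{def}
\Big\|\sum_{j\in J}t_j|f_j|^2\Big\|_{L^{p/2}(\Sigma)}\le\cC_\lambda(p,\alpha)\,\|\{t_j\}\|_{l^\alpha(J)}
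\end{equation}
for all orthonormal systems $\{f_j\}_{j\in J}\subset E_\lambda$ and all $\{t_j\}\subset\mathbb C$. The $f_j$ need not be eigenfunctions. For orthonormal eigenfunctions, Jian, Wang and Xi \cite{JWX} proved \eqref{def} with a constant
\begin{equation}\label{JWX}
C\lambda^{2\delta(k,d,p)}(\log\lambda)^{h(k,d,p)},\qquad 1\le\alpha\le\alpha(k,d,p).
\end{equation}
Their summability exponent, which they showed to be sharp, is
\[
\alpha(k,d,p)=\begin{cases}
p/2,& k\le d-2\ \text{ or }\ p\ge4,\\
2,& d=2,\ p<4,\\
\frac{2p}{p+2},& k=d-1\ge2,\ p<p_c,\\[3pt]
\frac{2p(d-2)}{4d-p-4},& k=d-1\ge2,\ p_c\le p<4.
\end{cases}
\]
The exponent $h$ is listed in Table \ref{table}. In several ranges they removed the logarithm when $\alpha<\alpha(k,d,p)$. This leaves the question of which logarithms are really present.

To state the answer, define
\[
\Gamma_\lambda(\alpha)=\begin{cases}
\lambda^{d-1-\frac k\alpha},& k\le d-2\ \text{ or }\ \alpha>2,\\[2pt]
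\lambda^{\frac{d-1}2}(\log\lambda)^{\frac12},& k=d-1,\ \alpha=2,\\[2pt]
\lambda^{d-\frac32-\frac{d-2}\alpha},& k=d-1,\ \alpha<2.
\end{cases}
\]

\begin{theorem}\label{main}
Let $d\ge2$, $1\le k\le d-1$, $2\le p\le\infty$ and $1\le\alpha\le\infty$, with $(k,p,\alpha)\ne(d-2,2,1)$. Then, for $\lambda\ge2$,
\begin{equation}\label{upper}
\cC_\lambda(p,\alpha)\lesssim\lambda^{2\delta(k,d,p)}+\Gamma_\lambda(\alpha).
\end{equation}
This bound is optimal. If $k\le d-2$ or $\alpha\ge2$, then for every $(M,g)$ and every $\Sigma$ there is $m_0$ such that, for all large $\lambda$,
\begin{equation}\label{lower}
\sup_{|\mu-\lambda|\le m_0}\cC_\mu(p,\alpha)\gtrsim\lambda^{2\delta(k,d,p)}+\Gamma_\lambda(\alpha).
\end{equation}
If $k=d-1$ and $\alpha<2$, then \eqref{lower} holds for the equator in $\Sph^d$.
\end{theorem}

The supremum in \eqref{lower} is needed because $E_\lambda$ may be trivial. On the sphere each $E_\mu$ contains at most one eigenspace, so there the lower bounds are attained by eigenfunctions.

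The power of $\lambda$ in $\Gamma_\lambda(\alpha)$ is nondecreasing in $\alpha$, and it equals $2\delta(k,d,p)$ at $\alpha=\alpha(k,d,p)$. Consequently \eqref{JWX} holds \emph{with no logarithm} for all $\alpha\le\alpha(k,d,p)$, with exactly two exceptions. The first is $k=d-1$, $\alpha=2$, $p\le4$, where $(\log\lambda)^{1/2}$ is the true order. The second is $(k,p,\alpha)=(d-2,2,1)$. This is the single-eigenfunction problem of \cite{WZ}, and we add nothing to it.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c}
Range & $h(k,d,p)$ in \cite{JWX} & Optimal power\\ \hline
$k=d-2$, $p=2$ & $1$ & $1$, by \cite{WZ}\\
$k=d-2$, $p>2$ & $2/p$ & $0$\\
$k=d-1\ge2$, $p_c\le p<4$ & $\frac{2d-p}{p(d-2)}$ & $0$\\
$k=d-1$, $p=4$; or $d=2$, $p<4$ & $1/2$ & $1/2$\\
$k=d-1$, $p>4$ & $2/p$ & $0$
\end{tabular}
\medskip
\caption{Powers of $\log\lambda$ at $\alpha=\alpha(k,d,p)$. In the other cases $h=0$.}\label{table}
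\end{table}

For a hypersurface and $N$ orthonormal functions, \eqref{upper} gives
\begin{equation}\label{unit}
\Big\|\sum_{j=1}^N|f_j|^2\Big\|_{L^{p/2}(\Sigma)}\lesssim\lambda^{\frac{d-1}2}N^{\frac12}(\log\lambda)^{\frac12},\qquad2\le p\le4.
\end{equation}
The examples on $\Sph^2$ in \cite{JWX} attain \eqref{unit} without the logarithm, so one might expect it to disappear for equal coefficients. It does not.

\begin{theorem}\label{kakeya}
Let $d\ge2$ and $0<\Lambda(\lambda)=o((\log\lambda)^{1/2})$. There are a smooth closed hypersurface $\Sigma\subset\Sph^d$, eigenfrequencies $\lambda_n\to\infty$ and, for each $n$, orthonormal eigenfunctions $f_1,\dots,f_{N_n}$ of frequency $\lambda_n$ such that
\[
\int_\Sigma\sum_{j=1}^{N_n}|f_j|^2\ge n\,\Lambda(\lambda_n)\,\lambda_n^{\frac{d-1}2}N_n^{\frac12}.
\]
\end{theorem}

We do not know whether \eqref{unit} admits a little-$o$ improvement for each fixed $\Sigma$.

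For curves of nonvanishing geodesic curvature on a surface, \cite[Theorem 1.2]{JWX} gives a better power of $\lambda$, with a loss of $(\log\lambda)^{1-2/p}$. This loss is also removable, except at $p=4$, where \eqref{lower} shows that it is necessary.

\begin{theorem}\label{curved}
Let $d=2$, and let $\Sigma$ be a curve with nonvanishing geodesic curvature. Then $\cC_\lambda(p,p/2)\lesssim\lambda^{\frac23-\frac2{3p}}$ for $2\le p<4$.
\end{theorem}

As in \cite{JWX}, we combine the duality principle of Frank and Sabin \cite{FS1} with the dyadic decomposition of \cite{BGT}. In codimension two, it is enough to use the support of the dyadic kernels in the Hilbert--Schmidt estimate. For hypersurfaces and $p_c\le p<4$, all dyadic scales contribute equally. We sum them using the atomic decomposition of Keel and Tao \cite{KT} and the orthogonality of the level sets of the weight. The same summation problem arises for the Schr\"odinger equation on $\R$. It was identified there by Bez, Lee and Nakamura \cite{BLN} and solved, by a different interpolation argument, by Gong, Hadama and Toyoshima \cite[Theorem 1.1]{GHT}. Level sets of the weight are also central in \cite{HT}.

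For hypersurfaces and $p>4$, the natural route would be interpolation from a restricted-type estimate at $p=4$, but Theorem \ref{kakeya} shows that this estimate is false. We decompose instead by averaging in the normal direction at dyadic scales. The use of Besicovitch sets in Theorem \ref{kakeya} is inspired by the counterexample of Bez, Hong, Lee, Nakamura and Sawano \cite[Theorem 5.3]{BHLNS} to a restricted-type Strichartz estimate.

Section \ref{s2} contains the facts on Schatten classes that we need, and Section \ref{s3} the reduction to a local kernel. We prove \eqref{upper} in Sections \ref{s4} and \ref{s5}, and \eqref{lower} in Section \ref{s6}. Theorems \ref{kakeya} and \ref{curved} are proved in Sections \ref{s7} and \ref{s8}.

\subsection*{Notation}
Implicit constants may depend on $M$, $g$, $\Sigma$ and the exponents, but never on $\lambda$. We may always assume that $\lambda$ is large. We write $\delta(p)=\delta(k,d,p)$. To a pair $(p,\alpha)$ we attach the exponents $a,\beta$ given by
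\begin{equation}\label{dual}
\frac2a=1-\frac2p,\qquad\frac1\beta=1-\frac1\alpha.
\end{equation}
The letter $R$ denotes a dyadic number $R\ge1$.

\section{Schatten classes}\label{s2}

The norm $\|A\|_{\Sch^\beta}$ is the $l^\beta$ norm of the singular values of $A$. We use freely the complex interpolation of these classes and the identity $\|A\|_{\Sch^{2\beta}}^2=\|AA^*\|_{\Sch^\beta}$; see \cite{Simon}. If the operators $A_i$ have mutually orthogonal ranges, and so do their adjoints, then
\begin{equation}\label{block}
\Big\|\sum_iA_i\Big\|_{\Sch^\beta}^\beta=\sum_i\|A_i\|_{\Sch^\beta}^\beta.
\end{equation}
Let $\mathfrak H$ be a separable Hilbert space. If $A$ acts on $L^2(\R;\mathfrak H)$ with operator-valued kernel $A(t,t')$, then
\begin{equation}\label{opkernel}
\|A\|_{\Sch^\beta}\le\Big(\iint\|A(t,t')\|_{\Sch^\beta(\mathfrak H)}^2\,dt\,dt'\Big)^{1/2},\qquad2\le\beta\le\infty.
\end{equation}
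Indeed, this is an equality for $\beta=2$, it is the Cauchy--Schwarz inequality for $\beta=\infty$, and the other cases follow by interpolation.

Let $\mathcal R$ denote restriction to $\Sigma$. The duality principle \cite[Lemma 3]{FS1} states that, with the exponents \eqref{dual},
\begin{equation}\label{duality}
\cC_\lambda(p,\alpha)=\sup\big\{\|W\mathcal R\Pi_\lambda\|_{\Sch^{2\beta}}^2:\ W\ge0,\ \|W\|_{L^a(\Sigma)}=1\big\}.
\end{equation}
It suffices to consider bounded $W$. The next lemma lets us sum infinitely many scales of equal strength.

\begin{lemma}\label{sum}
Let $\beta\ge1$, $1\le b<a<2\beta<\infty$ and $0\le w\in L^a(\R^n)$. Let $\{A_R\}$ be a finite family of operators on $L^2(\R^n;\mathfrak H)$. Suppose that for all cubes $Q,Q'$ of the standard grid of side $R$, we have $\one_QA_R\one_{Q'}=0$ if $\operatorname{dist}(Q,Q')>4R$, and
\begin{equation}\label{hyp}
\|\one_EA_R\one_F\|_{\Sch^\beta}\le R^{2n(\frac1a-\frac1b)}\|w\|_{L^b(E)}\|w\|_{L^b(F)}
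\end{equation}
for all measurable $E\subset Q$, $F\subset Q'$. Then $\|\sum_RA_R\|_{\Sch^\beta}\le C\|w\|_{L^a}^2$, where $C=C(n,a,b,\beta)$.
\end{lemma}

\begin{proof}
Let $w^*$ be the decreasing rearrangement of $w$. For $i\in\mathbb Z$ put
\[
E_i=\{w^*(2^{in})<w\le w^*(2^{(i-1)n})\},\qquad c_i=2^{in/a}w^*(2^{(i-1)n}).
\]
The sets $E_i$ partition $\{w>0\}$ up to a null set, and
\[
|E_i|\le2^{in},\qquad w\le c_i2^{-in/a}\text{ on }E_i,\qquad\|c\|_{l^a}\lesssim\|w\|_{L^a}.
\]
By \eqref{hyp}, $A_R=\one_{\{w>0\}}A_R\one_{\{w>0\}}$.

Fix $R=2^j$. The pairs $(Q,Q')$ that contribute to $A_R$ split into $O(1)$ families, in each of which $Q'$ is a fixed translate of $Q$. Applying \eqref{block}, \eqref{hyp} and the Cauchy--Schwarz inequality to each family gives
\[
\|\one_{E_i}A_R\one_{E_l}\|_{\Sch^\beta}\lesssim X_{i,j}X_{l,j},\qquad
X_{i,j}=2^{jn(\frac1a-\frac1b)}\Big(\sum_Q\|w\|_{L^b(E_i\cap Q)}^{2\beta}\Big)^{\frac1{2\beta}}.
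\]
Since $2\beta>b$, we have $\sum_Q|E_i\cap Q|^{2\beta/b}\le2^{in}\,2^{\min(i,j)n(2\beta/b-1)}$. Therefore
\[
X_{i,j}\le\begin{cases}
c_i\,2^{-(j-i)n(\frac1b-\frac1a)},&j\ge i,\\
c_i\,2^{-(i-j)n(\frac1a-\frac1{2\beta})},&j\le i.
\end{cases}
\]
Thus $X_{i,j}\le c_i2^{-2\varepsilon|i-j|}$ for some $\varepsilon>0$. Summing in $j$, we see that $A=\sum_RA_R$ satisfies
\[
\|\one_{E_i}A\one_{E_l}\|_{\Sch^\beta}\lesssim2^{-\varepsilon|i-l|}c_ic_l.
\]
For fixed $m$, \eqref{block} applies to the operators $\one_{E_i}A\one_{E_{i+m}}$, $i\in\mathbb Z$. Hence
\[
\|A\|_{\Sch^\beta}\lesssim\sum_m2^{-\varepsilon|m|}\Big(\sum_ic_i^\beta c_{i+m}^\beta\Big)^{1/\beta}\lesssim\|c\|_{l^{2\beta}}^2\le\|c\|_{l^a}^2.\qedhere
\]
\end{proof}

\section{Approximate projection operators}\label{s3}

Fix a real even Schwartz function $\chi$ with $\chi\ge1$ on $[0,1]$ and with $\widehat\chi$ supported in a small neighborhood of $0$. Let $S_\lambda=\chi(P-\lambda)$, and let $K(x,y)$ be the kernel of $S_\lambda^2$, which is real. The following description is standard; compare \cite[Lemma 6.1]{BGT} and \cite[Section 2.2]{WZ}.

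\begin{lemma}\label{kernel}
Fix $N_0$. There is $c>0$ such that the following hold for large $\lambda$ and $\rho=d_g(x,y)\le c$.
\begin{enumerate}
\item[(i)] $|K(x,y)|\lesssim\lambda^{d-1}(1+\lambda\rho)^{-\frac{d-1}2}$, and $K(x,y)\gtrsim\lambda^{d-1}$ if $\lambda\rho\le c$.
\item[(ii)] If $\lambda\rho\ge1$, then $K=\lambda^{d-1}\sum_\pm e^{\pm i\lambda\rho}A_\pm(x,y,\lambda)$, where
\[
|\partial_{x,y}^\gamma A_\pm|\lesssim(\lambda\rho)^{-\frac{d-1}2}\rho^{-|\gamma|},\qquad|\gamma|\le N_0.
\]
\item[(iii)] If $\lambda\rho\ge1$, then, with a function $\vartheta(x,y)\sim1$,
\[
K=\lambda^{d-1}(\lambda\rho)^{-\frac{d-1}2}\Big(\vartheta\cos\big(\lambda\rho-\tfrac{(d-1)\pi}4\big)+O\big((\lambda\rho)^{-1}\big)\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\psi=\chi^2$. Then $\psi(P-\lambda)+\psi(P+\lambda)=\pi^{-1}\int\widehat\psi(t)e^{-it\lambda}\cos(tP)\,dt$, and $\psi(P+\lambda)$ is negligible. Insert the Hadamard parametrix \cite[Chapters 2--3]{SoggeH} and use polar coordinates. For any $N$, modulo an error which is $O(\lambda^{-N})$ in $C^N$, this expresses $K$ as a finite sum of terms
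\[
b(x,y)\int_{\lambda/2}^{2\lambda}\psi_*(\tau-\lambda)\,\tau^{d-1-l}\int_{\Sph^{d-1}}e^{i\tau\rho\omega_1}\,d\omega\,d\tau,
\]
with $b$ smooth, $\psi_*$ Schwartz and $l\ge0$ an integer. Exactly one term has $l=0$, and in it $b>0$ and $\psi_*=\psi$. This gives the assertions for $\lambda\rho\le1$.

For $\lambda\rho\ge1$, use $\int_{\Sph^{d-1}}e^{ir\omega_1}d\omega=\sum_\pm e^{\pm ir}c_\pm(r)$. The $c_\pm$ are symbols of order $-\frac{d-1}2$ with leading terms $(2\pi/r)^{(d-1)/2}e^{\mp i(d-1)\pi/4}$. Factoring out $e^{\pm i\lambda\rho}$ and absorbing the error in $A_+$ gives (ii), and hence the rest of (i). The leading term gives (iii), with $\vartheta$ a positive multiple of $b(x,y)\widehat\psi(\rho)$.
\end{proof}

Cover $\Sigma$ by finitely many patches $\{x(z):|z|\le\epsilon\}$, where $\epsilon$ is small and the induced metric is Euclidean at $z=0$. If $\Sigma$ has boundary, we first extend it slightly. Let $\zeta\in C_0^\infty(\{|z|<2\epsilon\})$ equal $1$ for $|z|\le\epsilon$, with $0\le\zeta\le1$. Define $B:L^2(M)\to L^2(\R^k)$ and $\cK=BB^*$ by
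\begin{align*}
Bf(z)&=\lambda^{-\frac{d-1}2}\zeta(z/\lambda)\,(S_\lambda f)(x(z/\lambda)),\\
\cK(z,z')&=\lambda^{-(d-1)}\zeta(z/\lambda)\zeta(z'/\lambda)\,K(x(z/\lambda),x(z'/\lambda)).
\end{align*}
Since $\Pi_\lambda\le S_\lambda^2$, formula \eqref{duality} and a change of scale give the following reduction. If, for each patch and all bounded $W\ge0$ on $\R^k$,
\begin{equation}\label{red}
\|W\cK W\|_{\Sch^\beta}\le A\|W\|_{L^a}^2,\qquad\text{then}\qquad\cC_\lambda(p,\alpha)\lesssim A\lambda^{d-1-\frac{2k}p}.
\end{equation}
We also note that, by H\"older's inequality on $\Sigma$,
\begin{equation}\label{mono}
\cC_\lambda(p,\alpha)\lesssim\cC_\lambda(p_1,\alpha_1)\qquad\text{if }p\le p_1,\ \alpha\le\alpha_1.
\end{equation}

Choose a smooth partition of unity
\[
1=\eta_0(v)+\sum_{i=1}^k\sum_{R\ge4}\eta_i(v/R),\qquad v\in\R^k,
\]
where $\eta_0$ is supported in $\{|v|\le4\}$ and $\eta_i$ in $\{\frac12\le|v|\le2,\ |v_i|\ge c_k\}$ for some $c_k>0$. For fixed $i$ put $\cK_R(z,z')=\cK(z,z')\eta_i((z-z')/R)$ if $R\ge4$. Put also $\cK_1=k^{-1}\cK\,\eta_0(z-z')$ and $\cK_2=0$. Then $\cK$ is the sum over $i$ of the operators $\sum_R\cK_R$, so we may treat each $i$ separately. Note that $\cK_R$ vanishes unless $R\lesssim\epsilon\lambda$ and $|z-z'|\le4R$.

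Write $z=(t,y)$ with $t=z_i$ and $y\in\R^{k-1}$. Let $\cK_R(t,t')$ be the operator on $L^2(\R^{k-1})$ obtained by freezing $t$ and $t'$. When $k=1$ it is a scalar. The next lemma refines \cite[Proposition 6.3]{BGT} in a familiar way; see also \cite[Section 2.2]{WZ}.

\begin{lemma}\label{pieces}
We have
\[
|\cK_R(z,z')|\lesssim R^{-\frac{d-1}2},\qquad\|\cK_R(t,t')\|_{L^2\to L^2}\lesssim R^{-\frac{d-k}2},\qquad\|\cK_R\|_{L^2\to L^2}\lesssim R^{1-\frac{d-k}2}.
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{kernel}(i). The third follows from the second by Schur's test in $t$. For the second we may assume $k\ge2$ and $R\ge4$. By the support property, we may also restrict $z,z'$ to a ball of radius $O(R)$ about some point $z_0$.

Since $d_g^2$ is smooth near the diagonal,
\[
d_g(x(z),x(z'))^2=\langle G(z,z')(z-z'),z-z'\rangle
\]
with $G$ smooth and $G(0,0)=I$. Substitute $z=z_0+Ru$ and $z'=z_0+Ru'$. By Lemma \ref{kernel}(ii), the kernel is $R^{-(d-1)/2}$ times a sum of two terms $e^{\pm iR\Phi(u,u')}b_\pm(u,u')$. Here $b_\pm$ is bounded in $C^{N_0}$, and $\Phi=|u-u'|+O(\epsilon)$ in $C^{N_0}$ near its support.

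The mixed Hessian of $|u-u'|$ in the $k-1$ variables other than the $i$th has determinant $\pm v_i^2|v|^{-k-1}$, where $v=u-u'$. For small $\epsilon$, the same determinant for $\Phi$ is therefore bounded away from zero. H\"ormander's theorem \cite[Theorem 2.1.1]{SoggeF} says that such a nondegenerate oscillatory integral operator on $L^2(\R^{k-1})$ has norm $O(R^{-(k-1)/2})$, provided $N_0$ is large enough. Undoing the scaling gives the bound $R^{-\frac{d-1}2}R^{k-1}R^{-\frac{k-1}2}=R^{-\frac{d-k}2}$.
\end{proof}

The pointwise bound, the support property and Young's inequality give two Hilbert--Schmidt estimates:
\begin{align}
\|W_1\cK_RW_2\|_{\Sch^2}&\lesssim R^{-\frac{d-1}2}\|W_1\|_{L^2}\|W_2\|_{L^2},\label{HS2}\\
\|W_1\cK_RW_2\|_{\Sch^2}&\lesssim R^{-\frac{d-1-k}2}\|W_1\|_{L^4}\|W_2\|_{L^4}.\label{HS4}
\end{align}

\section{Proof in higher codimension}\label{s4}

Let $k\le d-2$. Interpolating \eqref{HS4} with the operator norm bound in Lemma \ref{pieces} gives
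\[
\|W\cK_RW\|_{\Sch^\beta}\lesssim R^{1-\frac{d-k}2-\frac1\beta}\|W\|_{L^{2\beta}}^2,\qquad2\le\beta\le\infty.
\]
The power of $R$ is negative unless $k=d-2$ and $\beta=\infty$. Outside that case we can sum in $R$, and we obtain $\|WB\|_{\Sch^{2\beta}}\lesssim\|W\|_{L^{2\beta}}$. The same estimate holds for $\beta=1$, since $\|WB\|_{\Sch^2}^2=\int W^2\cK(z,z)\,dz$. By interpolation it holds for $1\le\beta\le2$. Hence, by \eqref{red},
\[
\cC_\lambda(p,p/2)\lesssim\lambda^{d-1-\frac{2k}p}\qquad\text{if }(k,p)\ne(d-2,2).
\]
Given $(p,\alpha)$ as in Theorem \ref{main}, apply this with $p_1=\max(p,2\alpha)$ and use \eqref{mono}. This proves \eqref{upper} for $k\le d-2$.\qed

\section{Proof for hypersurfaces}\label{s5}

In this section $k=d-1$ and $d\ge2$.

\subsection{The case $\alpha<2$}
Interpolating \eqref{HS2} with Lemma \ref{pieces} gives
\begin{equation}\label{B1}
\|W_1\cK_RW_2\|_{\Sch^\beta}\lesssim R^{\frac12-\frac d\beta}\|W_1\|_{L^\beta}\|W_2\|_{L^\beta},\qquad2\le\beta\le\infty.
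\end{equation}
For $\beta>2d$ the sum over $R\lesssim\lambda$ is dominated by the largest scale. Taking $a=\beta$ in \eqref{red}, we recover the following bound from \cite{JWX}:
\begin{equation}\label{small}
\cC_\lambda\Big(p,\frac{2p}{p+2}\Big)\lesssim\lambda^{2\delta(p)},\qquad2\le p<p_c.
\end{equation}
In the remaining range every scale contributes.

\begin{prop}\label{mid}
Let $2<\beta\le2d$, and define $a$ by $\frac{2k}a=\frac12+\frac{k-1}\beta$. Then
\[
\|W\cK W\|_{\Sch^\beta}\lesssim\|W\|_{L^a}^2.
\]
\end{prop}

\begin{proof}
Suppose first that $\beta<2d$. Then $\beta<a<2\beta$ and $\frac12-\frac d\beta=2k(\frac1a-\frac1\beta)$. By \eqref{B1}, a constant multiple of $A_R=W\cK_RW$ satisfies the hypotheses of Lemma \ref{sum} with $n=k$, $\mathfrak H=\mathbb C$, $w=W$ and $b=\beta$. The claim follows.

If $\beta=2d$, then $a=\beta$ and this choice of $b$ is not allowed. We apply the lemma in the variable $t$ alone. Put $\mathfrak H=L^2(\R^{k-1})$ and $w(t)=\|W(t,\cdot)\|_{L^{2d}}$. Interpolate between the Hilbert--Schmidt and operator norm bounds for $\cK_R(t,t')$ that follow from Lemma \ref{pieces}. This gives
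\[
\|W(t,\cdot)\cK_R(t,t')W(t',\cdot)\|_{\Sch^{2d}(\mathfrak H)}\lesssim R^{-\frac12(1-\frac1d)-\frac{d-1}{2d}}w(t)w(t')=R^{\frac1d-1}w(t)w(t').
\]
By \eqref{opkernel}, for $E,F\subset\R$,
\[
\|\one_EW\cK_RW\one_F\|_{\Sch^{2d}}\lesssim R^{2(\frac1{2d}-\frac12)}\|w\|_{L^2(E)}\|w\|_{L^2(F)}.
\]
Up to a constant, this is \eqref{hyp} with $n=1$, $b=2$ and $a=\beta=2d$. Since $2<2d<4d$ and $\|w\|_{L^{2d}}=\|W\|_{L^{2d}}$, Lemma \ref{sum} completes the proof.
\end{proof}

\subsection{The case $p\ge4$}
By Lemma \ref{kernel}(i), $\sup_z\int|\cK(z,z')|^2dz'\lesssim\log\lambda$. Hence $\|W\cK W\|_{\Sch^2}^2\lesssim(\log\lambda)\|W\|_{L^4}^4$ and, as in \cite{JWX},
\begin{equation}\label{four}
\cC_\lambda(4,2)\lesssim\lambda^{\frac{d-1}2}(\log\lambda)^{\frac12}.
\end{equation}
We now show that this logarithm does not persist for $p>4$.

\begin{prop}\label{large}
For $2\le a<4$ we have $\|WB\|_{\Sch^a}\lesssim\|W\|_{L^a}$. Consequently $\cC_\lambda(p,p/2)\lesssim\lambda^{2\delta(p)}$ for $4<p\le\infty$.
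\end{prop}

\begin{proof}
We write $B$ as a sum of pieces whose Hilbert--Schmidt norms decay geometrically and whose $\Sch^4$ norms grow slowly.

Let $X(z,s)=\exp_{x(z)}(s\nu(z))$ be Fermi coordinates, where $\nu$ is a unit normal on the patch. Define $j_0$ by $2^{j_0}\le\lambda^{1/4}<2^{j_0+1}$. Let $\mu_0$ be the unit mass at $0$, and for $j\ge1$ let $\mu_j$ be the uniform probability measure on $[0,2^j]$. Put $\sigma_j=\mu_j-\mu_{j+1}$ for $0\le j<j_0$, and $\sigma_{j_0}=\mu_{j_0}$. Then $B=\sum_{j=0}^{j_0}D_j$, where
\[
D_jf(z)=\lambda^{-\frac k2}\zeta(z/\lambda)\int(S_\lambda f)\big(X(z/\lambda,s/\lambda)\big)\,d\sigma_j(s).
\]
The kernel of $D_jD_j^*$ is
\[
L_j(z,z')=\zeta(z/\lambda)\zeta(z'/\lambda)\iint H(z,s;z',s')\,d\sigma_j(s)\,d\sigma_j(s'),
\]
where $H=\lambda^{-k}K(X(z/\lambda,s/\lambda),X(z'/\lambda,s'/\lambda))$. Write $r=|z-z'|$. By Lemma \ref{kernel}(i),
\begin{equation}\label{Hbound}
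|H|\lesssim(1+r+|s-s'|)^{-k/2}.
\end{equation}
For $j\ge1$ we have $|\sigma_j|\le2^{1-j}ds$ on $[0,2^{j+1}]$. Since $k\ge1$, it follows that $L_j(z,z)\lesssim2^{-j/2}$ for all $j$. Thus
\begin{equation}\label{D2}
\|WD_j\|_{\Sch^2}\lesssim2^{-j/4}\|W\|_{L^2}.
\end{equation}

For the $\Sch^4$ bound we use cancellation in $s$. For $Z=(z,s)$ and $Z'=(z',s')$, write $d_g(X(Z),X(Z'))^2=\langle G(Z,Z')(Z-Z'),Z-Z'\rangle$. Here $G$ is smooth and symmetric, and $G(Z,Z)$ is the metric tensor. In Fermi coordinates the entries of the metric coupling $s$ to $z$ vanish, so the corresponding entries of $G$ are $O(|Z-Z'|)$. Therefore
\[
|\partial_s\,d_g(X(Z),X(Z'))^2|\lesssim|s-s'|+|Z-Z'|^2.
\]
Now let $\varrho=\lambda d_g(X(Z/\lambda),X(Z'/\lambda))$ be the rescaled distance. If $0\le s,s'\le2^{j+1}$ and $r\ge4^{j+1}$, then $\varrho\sim r$ and $|\partial_s\varrho|\lesssim2^j/r+r/\lambda$. By Lemma \ref{kernel}(ii),
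\[
|\partial_sH|\lesssim r^{-k/2}\Big(\frac{2^j}r+\frac r\lambda\Big).
\]
For $j<j_0$, the measure $\sigma_j$ has total mass zero and is supported in $[0,2^{j+1}]$. We use the mean value theorem in $s$ when $r\ge4^{j+1}$, together with \eqref{Hbound} for all $r$, and find
\[
|L_j(z,z')|\lesssim(1+r)^{-k/2}\min\Big(1,\ \frac{4^j}r+\frac{2^jr}\lambda\Big),\qquad j<j_0.
\]
This kernel vanishes unless $r\lesssim\lambda$. The minimum decays geometrically outside the $O(1+j)$ dyadic scales with $1\le r\le4^j$ or $2^{-j}\lambda\le r\lesssim\lambda$. Hence
\[
\sup_z\int|L_j(z,z')|^2\,dz'\lesssim1+j.
\]
For $j=j_0$ the same bound follows from \eqref{Hbound}, because $j_0\sim\log\lambda$. By Schur's test,
\begin{equation}\label{D4}
\|WD_j\|_{\Sch^4}^4=\iint|W(z)|^2|L_j(z,z')|^2|W(z')|^2\,dz\,dz'\lesssim(1+j)\|W\|_{L^4}^4.
\end{equation}
Interpolating \eqref{D2} and \eqref{D4} gives
\[
\|WD_j\|_{\Sch^a}\lesssim2^{-j(\frac1a-\frac14)}(1+j)^{\frac14}\|W\|_{L^a},
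\]
which is summable in $j$ for $a<4$. The last assertion follows from \eqref{red} with $a=2\beta$.
\end{proof}

\subsection{Proof of \eqref{upper} when $k=d-1$}
If $p>4$ or $\alpha>2$, apply Proposition \ref{large} with $p_1=\max(p,2\alpha)$ and use \eqref{mono}. If $p\le4$ and $\alpha=2$, use \eqref{four} and \eqref{mono}. It remains to treat $\alpha<2$. Put $\alpha_c=\frac{2d}{2d-1}$.

Suppose $\alpha_c\le\alpha<2$, that is, $2<\beta\le2d$. Let $p_\alpha\in[p_c,4]$ correspond through \eqref{dual} to the exponent $a$ of Proposition \ref{mid}. Note that $p_{\alpha_c}=p_c$. By \eqref{red},
\[
\cC_\lambda(p_\alpha,\alpha)\lesssim\lambda^{d-1-\frac{2k}{p_\alpha}}=\lambda^{\frac12+\frac{d-2}\beta}=\Gamma_\lambda(\alpha).
\]
For $p\le p_\alpha$ we conclude by \eqref{mono}. For $p>p_\alpha$ we combine this with $\cC_\lambda(\infty,\alpha)\lesssim\lambda^{d-1}$ and H\"older's inequality, which gives $\cC_\lambda(p,\alpha)\lesssim\lambda^{2\delta(p)}$.

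Finally, suppose $1\le\alpha<\alpha_c$. For $p\ge p_c$ we have $\cC_\lambda(p,\alpha)\le\cC_\lambda(p,\alpha_c)\lesssim\lambda^{2\delta(p)}$. For $p<p_c$, define $p_\alpha\in[2,p_c)$ by $\alpha=2p_\alpha/(p_\alpha+2)$, so that $\lambda^{2\delta(p_\alpha)}=\Gamma_\lambda(\alpha)$. Then apply \eqref{small} with $p_1=\max(p,p_\alpha)$ and use \eqref{mono}.\qed

\section{Sharpness on general manifolds}\label{s6}

Fix $(p,\alpha)$ as in Theorem \ref{main}, and put $F(\lambda)=\lambda^{2\delta(p)}+\Gamma_\lambda(\alpha)$. Regard $K$ as an operator on $L^2(\Sigma)$, and let
\[
\widetilde\cC_\lambda=\sup\big\{\|WKW\|_{\Sch^\beta}:\ W\ge0,\ \|W\|_{L^a(\Sigma)}=1\big\}.
\]
We have $S_\lambda^2\lesssim\sum_{m\in\mathbb Z}(1+|m|)^{-d-2}\Pi_{\lambda+m}$. By \eqref{upper}, $\cC_{\lambda+m}(p,\alpha)\lesssim(1+|m|)^dF(\lambda)$. Hence \eqref{duality} gives
\[
\widetilde\cC_\lambda\le C\max_{|m|\le m_0}\cC_{\lambda+m}(p,\alpha)+Cm_0^{-1}F(\lambda),
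\]
with $C$ independent of $m_0$. Thus \eqref{lower} follows from $\widetilde\cC_\lambda\gtrsim F(\lambda)$ by taking $m_0$ large.

\subsection*{Small balls}
Take $N$ disjoint balls in $\Sigma$ of radius $c/(2\lambda)$, with $c$ as in Lemma \ref{kernel}. Let $W$ be the indicator function of their union, and let $e_1,\dots,e_N$ be their $L^2$-normalized indicator functions. By Lemma \ref{kernel}(i), $\langle WKWe_i,e_i\rangle\gtrsim\lambda^{d-1-k}$. The $\Sch^\beta$ norm dominates the $l^\beta$ norm of these diagonal entries, and $\|W\|_{L^a}^2\sim(N\lambda^{-k})^{1-2/p}$. Therefore
\[
\widetilde\cC_\lambda\gtrsim\lambda^{d-1-\frac{2k}p}N^{\frac2p-\frac1\alpha}.
\]
The choices $N=1$ and $N\sim\lambda^k$ give
\begin{equation}\label{balls}
\widetilde\cC_\lambda\gtrsim\lambda^{d-1-\frac{2k}p}+\lambda^{d-1-\frac k\alpha}.
\end{equation}
If $k=d-1$, $p<p_c$ and $\alpha\ge2$, then $\lambda^{2\delta(p)}\le\lambda^{(d-1)/2}\le\Gamma_\lambda(\alpha)$. So \eqref{balls} proves \eqref{lower} whenever $k\le d-2$ or $\alpha>2$.

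\subsection*{The logarithm}
Let $k=d-1$ and $\alpha=\beta=2$, and take $W=1$. Let $x$ range over a fixed small ball in the interior of $\Sigma$. By the coarea formula, the image of surface measure under $y\mapsto d_g(x,y)$ has density comparable to $\rho^{d-2}$ on an interval $(0,c_1)$ independent of $x$. Lemma \ref{kernel}(iii) then gives
\[
\|K\|_{\Sch^2}^2\ge\lambda^{d-1}\int_{1/\lambda}^{c_1}\Big(c_2\cos^2\big(\lambda\rho-\tfrac{(d-1)\pi}4\big)-\frac C{(\lambda\rho)^2}\Big)\frac{d\rho}\rho\gtrsim\lambda^{d-1}\log\lambda.
\]
Hence $\widetilde\cC_\lambda\gtrsim\Gamma_\lambda(2)$ for every $p$. With \eqref{balls}, this proves \eqref{lower} for $\alpha=2$.

\subsection*{The equator}
Let $\Sigma=\Sph^{d-1}\subset\Sph^d$ and $\alpha<2$. Here the known examples suffice. Let $\lambda^2=l(l+d-1)$, and let $\{Y_j\}$ be an orthonormal basis of the spherical harmonics of degree $l$ on $\Sph^{d-1}$. It has $\sim\lambda^{d-2}$ elements. As in \cite[Section 7]{JWX}, the functions $f_j(\sin\theta\,\omega,\cos\theta)=c_l(\sin\theta)^lY_j(\omega)$ are orthonormal eigenfunctions on $\Sph^d$ for a suitable $c_l\sim\lambda^{1/4}$. By the addition formula, $\sum_j|f_j|^2\sim\lambda^{d-3/2}$ on $\Sigma$. Thus $\cC_\lambda(p,\alpha)\gtrsim\Gamma_\lambda(\alpha)$. The bound $\cC_\lambda(p,\alpha)\gtrsim\lambda^{2\delta(p)}$ is attained by a single highest-weight or zonal harmonic \cite{BGT}. The eigenfrequencies have bounded gaps, so \eqref{lower} follows. This completes the proof of Theorem \ref{main}.\qed

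\section{Sharpness for equal coefficients}\label{s7}

We use a classical construction of Besicovitch sets, essentially in the form given by Keich \cite{Keich}.

\begin{lemma}\label{bes}
For each integer $L\ge1$ there is a function $F_L:[0,1)\to[0,1]$, constant on dyadic intervals of length $2^{-L}$, such that
\[
\mathcal E_L=\big\{(u,v):\ 0\le v\le1,\ |u+vt-F_L(t)|\le2^{-L}\text{ for some }t\in[0,1)\big\}
\]
has area at most $6/L$.
\end{lemma}

\begin{proof}
Write $t=\sum_{i\ge1}t_i2^{-i}$ in binary, and put $F_L(t)=\sum_{i\le L}\frac iLt_i2^{-i}$. If $(u,v)\in\mathcal E_L$, then $u$ is within $2^{1-L}$ of a number $\sum_{i\le L}(\frac iL-v)t_i2^{-i}$. Suppose $\frac{m-1}L\le v\le\frac mL$. The terms with $i<m$ have at most $2^{m-1}$ possible sums, and those with $i\ge m$ have sum in $[0,2^{2-m}/L]$. So the slice of $\mathcal E_L$ at height $v$ has length at most $2/L+2^{m+1-L}$. Now integrate in $v$.
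\end{proof}

\begin{proof}[Proof of Theorem \ref{kakeya}]
Let $\mathcal H_l$ be the space of spherical harmonics of degree $l$ on $\Sph^d$, and let $\lambda$ be its frequency. Then $D=\dim\mathcal H_l\sim\lambda^{d-1}$. For an oriented great circle $\ell$ with oriented orthonormal basis $e_1,e_2$, let $H_\ell(\xi)$ be the $L^2$-normalized multiple of $((e_1+ie_2)\cdot\xi)^l$. It is determined up to a phase, and
\begin{equation}\label{beam}
|H_\ell(\xi)|^2\sim\lambda^{\frac{d-1}2}\cos^{2l}\operatorname{dist}(\xi,\ell)\gtrsim\lambda^{\frac{d-1}2}\qquad\text{if }\operatorname{dist}(\xi,\ell)\le\lambda^{-\frac12}.
\end{equation}
Let $d\ell$ be the invariant probability measure on oriented great circles. For a set $\Omega$ of circles, put
\[
\gamma_\Omega=D\int_\Omega\langle\,\cdot\,,H_\ell\rangle H_\ell\,d\ell .
\]
By Schur's lemma, the integral over all circles is the identity of $\mathcal H_l$. Hence $0\le\gamma_\Omega\le I$ and $\Tr\gamma_\Omega=D|\Omega|$.

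Given a hypersurface $\Sigma$ and an integer $N$ with $D|\Omega|\le N\le D$, let $f_1,\dots,f_N\in\mathcal H_l$ be orthonormal eigenvectors for the $N$ largest eigenvalues of $\mathcal R^*\mathcal R$ on $\mathcal H_l$. Then
\begin{equation}\label{fan}
\int_\Sigma\sum_{j=1}^N|f_j|^2\ge\Tr(\gamma_\Omega\mathcal R^*\mathcal R)=\int_\Sigma D\int_\Omega|H_\ell(\xi)|^2\,d\ell\,d\sigma(\xi).
\end{equation}

We use the gnomonic chart $\pi(x,y)=(x,y,1)/|(x,y,1)|$, with $x\in\R$ and $y\in\R^{d-1}$. It is $1$-Lipschitz and maps lines into great circles. Fix $n\ge1$. In the next two steps, constants may depend on $n$ and $d$ but not on $l$, and $l$ is large.

\emph{Step 1: one piece of the hypersurface.} Put
\[
t=2^nx-1,\qquad\varepsilon=\lambda^{-1/4},\qquad L=\Big\lfloor\frac{\log_2\lambda}{8n}\Big\rfloor.
\]
Fix a smooth $1$-periodic function $\varphi$ that vanishes near the integers and equals $1$ on $[\frac14,\frac34]$. Define $\phi_n(x)=\varepsilon F_L(t)\varphi(2^Lt)$ for $t\in[0,1)$, and $\phi_n=0$ elsewhere. This function is smooth, it is supported in $(2^{-n},2^{1-n})$, and
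\begin{equation}\label{smooth}
\|\phi_n\|_{C^n}\lesssim\varepsilon2^{nL}\le\lambda^{-1/8}.
\end{equation}
Let $\Sigma_n$ be the image under $\pi$ of the set of $(x,y)$ such that $t\in[0,1)$, the fractional part of $2^Lt$ lies in $[\frac14,\frac34]$, $y_1=\phi_n(x)=\varepsilon F_L(t)$, and $|y_i|\le1$ for $i\ge2$. Its surface measure is $\gtrsim1$.

\emph{Step 2: the family of great circles.} The lines $y=u+vt$, with $u,v\in\R^{d-1}$, give a chart on the space of oriented great circles. On bounded subsets of this chart, $d\ell\sim du\,dv$. Let
\[
\Omega=\big\{(u,v):\ (u_1,v_1)\in\varepsilon\mathcal E_L,\ \ |u_i|\le3\text{ and }|v_i|\le1\text{ for }i\ge2\big\}.
\]
By Lemma \ref{bes}, $|\Omega|\lesssim\varepsilon^2/L$. We may therefore use \eqref{fan} with an integer $N\sim\lambda^{d-1}\varepsilon^2/L$.

Let $\xi=\pi(x,y)\in\Sigma_n$. Consider the lines with
\[
0\le v_1\le\varepsilon,\qquad|v_i|\le1\ \ (i\ge2),\qquad|u+vt-y|\le\lambda^{-1/2}.
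\]
They belong to $\Omega$, because $\lambda^{-1/2}\le\varepsilon2^{-L}$. They form a set of measure $\gtrsim\varepsilon\lambda^{-(d-1)/2}$, and their great circles pass within $\lambda^{-1/2}$ of $\xi$. By \eqref{beam}, $D\int_\Omega|H_\ell(\xi)|^2d\ell\gtrsim\lambda^{d-1}\varepsilon$. Moreover $\lambda^{d-1}\varepsilon\sim\lambda^{(d-1)/2}(NL)^{1/2}$. Thus, for every hypersurface $\Sigma\supset\Sigma_n$, \eqref{fan} gives
\begin{equation}\label{piece}
\int_\Sigma\sum_{j=1}^N|f_j|^2\ge c_n\lambda^{\frac{d-1}2}N^{\frac12}(\log\lambda)^{\frac12},
\end{equation}
where $c_n>0$ depends only on $n$ and $d$.

\emph{Step 3: assembling the pieces.} By \eqref{smooth} and the assumption on $\Lambda$, we can choose degrees $l_1<l_2<\cdots$ so that
\[
\|\phi_n\|_{C^n}\le2^{-n},\qquad c_n(\log\lambda_n)^{1/2}\ge n\Lambda(\lambda_n).
\]
The $\phi_n$ have disjoint supports, and $\phi=\sum_n\phi_n$ belongs to $C_0^\infty(\R)$. Let $\kappa\in C_0^\infty(\R^{d-2})$ equal $1$ on $[-1,1]^{d-2}$, with $\kappa=1$ if $d=2$. In the great sphere containing $\pi(\{y_1=0\})$, replace $\pi(\{y_1=0\})$ by the image of the graph $y_1=\phi(x)\kappa(y_2,\dots,y_{d-1})$. The result is a smooth closed hypersurface containing every $\Sigma_n$. The theorem now follows from \eqref{piece}.
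\end{proof}

\section{Curves with non-vanishing curvature}\label{s8}

\begin{proof}[Proof of Theorem \ref{curved}]
Parametrize $\Sigma$ by arc length. By \cite[Lemma 4.5]{BGT},
\[
d_g(x(t),x(t'))=|t-t'|-|t-t'|^3q(t,t'),
\]
where $q$ is smooth and $q(t,t)>0$. For $R\ge4$, substitute $z=z_0+Ru$ and $z'=z_0+Ru'$ as in Lemma \ref{pieces}. Up to sign, the phase of $\cK_R$ becomes
\[
R|u-u'|-R^3\lambda^{-2}|u-u'|^3\,q\Big(\frac{z_0+Ru}\lambda,\frac{z_0+Ru'}\lambda\Big).
\]
Treat the regions $u-u'\ge\frac12$ and $u'-u\ge\frac12$ separately. On each, the first term is a function of $u$ plus a function of $u'$, so it does not affect the operator norm. If $\epsilon$ is small, the mixed derivative of $|u-u'|^3q$ is bounded away from zero. Schur's test and H\"ormander's theorem with parameter $R^3\lambda^{-2}$ therefore give
\[
\|\cK_R\|_{L^2\to L^2}\lesssim\min\big(R^{1/2},\lambda/R\big).
\]
This also holds for $R=1$. Let $\beta=p/(p-2)>2$. Interpolating with \eqref{HS4} and summing two geometric series, we obtain
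\[
\|W\cK W\|_{\Sch^\beta}\lesssim\sum_R\min\big(R^{1/2},\lambda/R\big)^{1-\frac2\beta}\|W\|_{L^{2\beta}}^2\lesssim\lambda^{\frac13(1-\frac2\beta)}\|W\|_{L^{2\beta}}^2.
\]
By \eqref{red}, $\cC_\lambda(p,p/2)\lesssim\lambda^{1-\frac2p+\frac13(\frac4p-1)}=\lambda^{\frac23-\frac2{3p}}$.
\end{proof}

This power of $\lambda$ is attained on $\Sph^2$; see \cite[Section 8]{JWX}.

\end{document}
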